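\documentclass{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\usepackage{hyperref}

\begin{document}

\title[Markov's theorem for odd Hecke groups]{Markov's theorem for all Hecke groups $G_q$ with $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Markov and Lagrange spectra of the Hecke group $G_q$ up to and including their first accumulation point, for every odd $q\ge 5$. The corresponding problem was solved by Markov for $q=3$, by Series for $q=5$, and by Vulakh for even $q$.

The spectra begin with $\lfloor (q+1)/4\rfloor$ values given by a trigonometric formula. These are followed by one explicit infinite sequence: of Markov's binary tree, a single branch survives. Every one of these values belongs to exactly one class of geodesics. We also find the asymptotic behavior of the Hausdorff dimension of both spectra immediately after the accumulation point.
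\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix an odd integer $q\ge 5$ and let $\lambda=2\cos(\pi/q)$. The Hecke group $G_q\subset \mathrm{PSL}_2(\mathbb R)$ is generated by $x\mapsto x+\lambda$ and $x\mapsto -1/x$. Its cusps are the points $a/c$, where $(a,c)$ is the first column of an element of $G_q$. The {\em Markov value} of a geodesic $\gamma$ with endpoints $\xi,\xi'$, and the {\em Lagrange value} of a real number $\xi$ that is not a cusp, are
\[
M(\gamma)=\sup_{g\in G_q}|g\xi-g\xi'|,\qquad
L(\xi)=\limsup_{a/c\to\xi}\ \frac{1}{c^2\,|\xi-a/c|}\,.
\]
The sets $\mathscr M_q$ and $\mathscr L_q$ of finite values of $M$ and $L$ are the Markov and Lagrange spectra of $G_q$. We call two geodesics, or two numbers, {\em equivalent} if they are related by the group generated by $G_q$ and $x\mapsto -x$.

Our formulas use the constants
\[
\varepsilon=2-\lambda,\qquad \kappa=\lambda-1,\qquad \beta=1+\kappa^2,\qquad z=\tfrac12\big(\varepsilon+\sqrt{4+\varepsilon^2}\,\big).
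\]
For odd $d$ with $1\le d\le q-2$, let
\[
\nu_d=2\sqrt{1+\sin^2\frac{\pi}{q}\,\tan^2\frac{d\pi}{2q}}\;.
\]
Let $\tau_1=2\beta/\lambda$ and $\tau_{j+1}=(\tau_1\tau_j+4)/(\tau_1+\tau_j+2\varepsilon)$, and put
\[
\mu_j=\sqrt{4+\frac{16\,\varepsilon}{\tau_1+\tau_j}+\varepsilon^2\Big(\frac{\tau_1-\tau_j}{\tau_1+\tau_j}\Big)^2}\quad (j\ge1),
\qquad
\mu_\infty=z+\frac{\lambda z+2}{\beta z+\lambda}\,.
\]

\begin{Thm}\label{t:main}
Let $q\ge5$ be odd, and let $d_*$ be the largest odd integer less than $q/2$.
\begin{enumerate}
\item The elements of $\mathscr M_q$ that do not exceed $\mu_\infty$ are exactly
\[
\nu_1<\nu_3<\cdots<\nu_{d_*}<\mu_1<\mu_2<\cdots<\mu_\infty=\lim_{j\to\infty}\mu_j\,,
\]
and the same is true of $\mathscr L_q$. In particular, $\mu_\infty$ is the first accumulation point of both spectra.
\item Each of these numbers is the Markov value of exactly one equivalence class of geodesics.
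\item Each of them other than $\mu_\infty$ is the Lagrange value of exactly one equivalence class of real numbers. Uncountably many classes have Lagrange value $\mu_\infty$.
\end{enumerate}
\end{Thm}

The extremal geodesics are described in Theorem~\ref{t:structure}. That theorem also controls the geodesics whose value is slightly larger than $\mu_\infty$, and this leads to our second result. Let
\[
r=\frac{\varepsilon}{(\kappa+z)^2},\qquad \chi=\log(1/r),
\]
and let $W$ be Lambert's function, the inverse of $w\mapsto we^w$ on $[0,\infty)$.

\begin{Thm}\label{t:dim}
Let $q\ge5$ be odd. As $\eta\to0^+$, with $\ell=\log(1/\eta)$, each of the sets $\mathscr L_q\cap(0,\mu_\infty+\eta]$ and $\mathscr M_q\cap(0,\mu_\infty+\eta]$ has Hausdorff dimension
\[
\frac{2\,W(\ell/\chi)}{\ell}+O_q\Big(\frac{\log \ell}{\ell^2}\Big).
\]
In particular, this dimension is positive for every $\eta>0$.
\end{Thm}

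The proofs compare the expansions of the two endpoints of a geodesic. In Section~\ref{s:large} we reduce to expansions in two digits. For these, an identity between two compositions of M\"obius maps (Lemma~\ref{l:identity}) forces the forward and backward expansions to agree, as we show in Section~\ref{s:small}. The identity contains a factor that equals one for the modular group and is larger than one in our setting. This factor is what removes all but one branch of Markov's tree. The matrix calculations are collected in Section~\ref{s:identities}, and Theorem~\ref{t:dim} is proven in Section~\ref{s:dim}.

\subsection{Motivation}
Markov \cite{Ma} showed that the spectra of the modular group $G_3$ below their first accumulation point $3$ consist of the numbers $\sqrt{9-4/m^2}$, with $m$ running through the tree of Markov numbers; see \cite{CF}. For the other Hecke groups, the least element of the spectrum was found by Lehner \cite{Le} and Haas--Series \cite{HS}. When $q$ is odd it is $\nu_1$.

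The whole of the initial discrete part was found by A.~L.~Schmidt \cite{Sc} for $q=4,6$, by Series \cite{Se} for $q=5$, and by Vulakh \cite{V} for even $q$. Farooq \cite{Far} studied heights of special geodesics on covers of the Hecke surfaces for general $q$. We know of no earlier determination of the discrete part, or of the first accumulation point, for odd $q\ge7$. Theorem~\ref{t:main} settles all of these remaining cases. We include Series' case $q=5$ because the proof covers it and Theorem~\ref{t:dim} needs it.

For the modular group, Moreira \cite{Mo1} proved that the spectra have positive dimension immediately after $3$. Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR} then found the asymptotic formula in terms of Lambert's function, of which Theorem~\ref{t:dim} is the analog. Positivity of the dimension for $q=4$ is due to Kim--Sim \cite{KS}.

The coding by ideal polygons that we use is standard, see \cite{Se,KS}. The general plan of excluding patterns of digits goes back to Markov. The lower bound in Theorem~\ref{t:dim} follows the method of \cite{Mo1} and uses Moreira's formula for the dimension of a sum of Cantor sets.

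\subsection{Basic estimates}
Since $q\ge5$, we have
\begin{equation}\label{e:numerics}
\lambda>1.61,\qquad \kappa>0.61,\qquad 0<\varepsilon<0.39 .
\end{equation}
The number $z$ satisfies $z-1/z=\varepsilon$. It is therefore the positive fixed point of the decreasing map $t\mapsto(t+1)/(t+\kappa)$, whose value at $1$ is $2/\lambda$. Hence
\begin{equation}\label{e:z}
1+\varepsilon/2<z<2/\lambda<5/4,\qquad z<1/\kappa,\qquad z<1+\varepsilon .
\end{equation}
Implied constants may depend on $q$ throughout.

\subsection{Geometric perspective, digits}\label{ss:digits}
The $G_q$-images of the imaginary axis, which we call {\em edges}, cut the upper half-plane into ideal $q$-gons. The polygon immediately to the right of the axis has vertices $R^j\cdot\infty$, $0\le j\le q-1$, where $R=\left(\begin{smallmatrix}\lambda&-1\\1&0\end{smallmatrix}\right)$. These decrease from $\infty$ to $0$.

A {\em digit} is an odd integer $d$ with $|d|\le q-2$. Write $c_k=\cos(k\pi/2q)$, and let
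\[
N_d=R^{(q-2-d)/2}\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}
=\frac1{\sin(\pi/q)}\begin{pmatrix}c_d&c_{d-2}\\c_{d+2}&c_d\end{pmatrix}\in G_q\,.
\]
The $N_d$ send the imaginary axis to the other $q-1$ sides of our polygon. They are increasing on $(0,\infty)$, and for all $t,t'>0$,
\begin{equation}\label{e:order}
N_d(t)<N_{d'}(t')\ \text{ if } d<d',\qquad N_{-d}(t)=\frac1{N_d(1/t)},\qquad N_d^{-1}(-t)=-N_d(t).
\end{equation}

\begin{Def}
A {\em chain} is a sequence $(d_n,x_n,y_n)_{n\in\mathbb Z}$, with digits $d_n$ and real $x_n,y_n>0$, such that
\[
x_n=N_{d_n}(x_{n+1}),\qquad y_{n+1}=N_{d_n}(y_n).
\]
Its {\em height} at $n$ is $F_n=\max\{x_n+y_n,\ 1/x_n+1/y_n\}$, and its {\em value} is $M=\sup_nF_n$.
\end{Def}

A geodesic with an endpoint at a cusp has infinite Markov value. Any other oriented geodesic crosses a bi-infinite sequence of edges. There is a unique element of $G_q$ that takes the $n$th of these to the imaginary axis and the forward endpoint to a positive number $x_n$. Let $-y_n$ be the image of the backward endpoint. By \eqref{e:order}, this defines a chain.

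Conversely, a chain arises in this way from the geodesic running from $-y_0$ to $x_0$. Since the edges do not accumulate in the upper half-plane, the digits $d_n,d_{n+1},\dots$ determine $x_n$, and $d_{n-1},d_{n-2},\dots$ determine $y_n$. Shifting the digit sequence does not change the equivalence class of the geodesic. Neither does negating it, which inverts all $x_n$ and $y_n$, nor reversing it, which exchanges their roles.

The following is the usual Perron formula.

\begin{Lem}\label{l:perron}
If the geodesic $\gamma$ has forward endpoint $\xi$ and heights $F_n$, then
\[
M(\gamma)=\sup_nF_n,\qquad L(\xi)=\limsup_{n\to+\infty}F_n .
\]
\end{Lem}
\begin{proof}
The number $|g\xi-g\xi'|$ depends only on the cusp $g^{-1}\cdot\infty$. At the two ends of the $n$th edge it equals $x_n+y_n$ and $1/x_n+1/y_n$, and the larger of these is at least $2>\lambda$. On the other hand, if $|g\xi-g\xi'|>\lambda$ then $g\gamma$ crosses a vertical edge, so that $g^{-1}\cdot\infty$ is an end of an edge crossed by $\gamma$. This gives the first formula.

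If $g^{-1}$ has first column $(a,c)$, then
\[
|g\xi-g\xi'|=\frac{1}{c^2|\xi-a/c|}\cdot\frac{|\xi'-\xi|}{|\xi'-a/c|}.
\]
The last factor tends to $1$ as $a/c\to\xi$. The ends of the $n$th edge tend to $\xi$ as $n\to+\infty$ and to $\xi'$ as $n\to-\infty$. The second formula follows.
\end{proof}

Suppose that $L(\xi)<\infty$. Then $x_n$ and $y_n$ stay in a compact subset of $(0,\infty)$ for $n\ge0$. Any sequence of forward shifts of the chain, by amounts tending to infinity, thus has a subsequence that converges termwise. We call the limits the {\em limit chains} of $\xi$. All of them have value at most $L(\xi)$, and at least one has value exactly $L(\xi)$. In particular $\mathscr L_q\subset\mathscr M_q$.

\section{Low chains with a large digit are alternating}\label{s:large}

Call a chain {\em alternating} if its digits are $\dots,d,-d,d,-d,\dots$ for some $d>0$. We will see that $\mu_\infty<2z$. The following therefore applies to every chain of interest to us.

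\begin{Prop}\label{p:large}
A chain of value $M\le 2z$ is alternating, or else has all of its digits in $\{1,-1\}$.
\end{Prop}
\begin{proof}
Suppose that $D=\max_n|d_n|\ge3$ and that the chain is not alternating. Some digit $\pm D$ then has a neighbor other than its negative. By the symmetries of \S\ref{ss:digits} we may assume $d_0=D$ and $d_{-1}\ge 2-D$.

Let $t$ be the infimum of all the $x_n$ and $y_n$, and let $v=N_D(0)=c_{D-2}/c_D$. Then $v\ge N_3(0)=1/\kappa>z$. The bound on $M$ gives $t\ge1/(2z)$. Since every digit is at least $-D$, we also have $t\ge N_{-D}(t)$, which says that $t^2\ge c_{D+2}/c_{D-2}$. As $c_{D-2}+c_{D+2}=\lambda c_D$, we have found
\begin{equation}\label{e:tBounds}
t\ge\frac1{2z}\qquad\text{and}\qquad t^2\ge\frac{\lambda-v}{v}\,.
\end{equation}
We claim that $v^2t\ge1$.

\medskip\noindent
{\bf Case 1.} Suppose that $q=5$, or that $q\ge7$ and $v\ge3/2$. If $q=5$ then $v=\lambda$, and $v^2>5/2>2z$. If $q\ge7$ then $\varepsilon<1/5$, and $2z<9/4\le v^2$. The first bound in \eqref{e:tBounds} gives the claim.

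\medskip\noindent
{\bf Case 2.} Suppose that $q\ge7$ and $1/\kappa\le v\le3/2$. Now $\lambda>9/5$ and $\kappa>4/5$. By the second bound in \eqref{e:tBounds}, it suffices to show $v^3(\lambda-v)\ge1$. This function of $v>0$ first increases and then decreases, so we need only check the two endpoints. At $v=3/2$ it exceeds $\frac{27}{8}\cdot\frac3{10}>1$. At $v=1/\kappa$ it equals $1+\varepsilon(\kappa^2\lambda-1)/\kappa^4>1$. The claim holds.

\medskip
For every digit $d$ we have
\[
N_d(t)=N_d(0)+\frac{t\,\sin^2(\pi/q)}{c_d\,(c_{d+2}\,t+c_d)},\qquad\text{where}\quad \sin^2(\pi/q)=\varepsilon c_1^2 .
\]
All of the cosines appearing here lie in $[0,c_1]$. Moreover $c_{D+2}\le c_D\le c_1/v$ and $N_{2-D}(0)=1/v$. Therefore
\[
F_0\ge N_D(t)+N_{2-D}(t)\ge v+\frac1v+\varepsilon\,\frac{v^2t+t}{1+t}>z+\frac1z+\varepsilon=2z,
\]
a contradiction.
\end{proof}

\begin{Lem}\label{l:alternating}
The alternating chain with digits $\pm d$ has all of its heights equal to $\nu_d$. The $\nu_d$ increase with $d$. If $d<q/2$ then $\nu_d<2+\varepsilon$, and if $d>q/2$ then $\nu_d>2z$.
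\end{Lem}
\begin{proof}
Here $\{x_n,y_n\}=\{x,1/x\}$, where $x=N_d(1/x)$. This equation reads
\[
x-\frac1x=\frac{c_{d-2}-c_{d+2}}{c_d}=2\sin\frac\pi q\,\tan\frac{d\pi}{2q},
\]
so that $x+1/x=\nu_d$. Monotonicity is clear.

Let $s=\sin(\pi/2q)<1/2$, so that $\varepsilon=4s^2$. At $d=(q\pm1)/2$ the expression $\sin(\pi/q)\tan(d\pi/2q)$ equals $2s(1\pm s)$. Thus $d<q/2$ gives
\[
\nu_d^2\le4+4\varepsilon(1-s)^2<(2+\varepsilon)^2 .
\]
Since $z<1+4s^2<(1+s)^2$, for $d>q/2$ we find
\[
\nu_d^2\ge4+4\varepsilon(1+s)^2>4+4\varepsilon z=4z^2.\qedhere
\]
\end{proof}

\section{The spectra up to the first accumulation point}\label{s:small}

\begin{Def}
Suppose that a chain has all of its digits in $\{1,-1\}$. An index $n$ is a {\em repeat} if $d_{n-1}=d_n$. The {\em gap} between two consecutive repeats is the number of indices lying strictly between them. If there is a first repeat, or a last one, then we place a gap $\infty$ before it, or after it.
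\end{Def}

The sequence of gaps determines the digits up to shift and negation. A chain with no repeat is alternating. The aim of this section is the following, from which we then deduce Theorem~\ref{t:main}. We set $r^\infty=0$.

\begin{Thm}\label{t:structure}
There are constants $c,\eta_0>0$, depending only on $q$, with the following property. If $0\le\eta\le\eta_0$, then each chain of value $M\le\mu_\infty+\eta$ is of one of three types.
\begin{enumerate}
\item[(a)] It is alternating, with digits $\pm d$ where $0<d<q/2$.
\item[(b)] Its digits are $\pm1$, and its gaps are $\dots,1,2j-1,1,2j-1,\dots$ for some $j\ge1$.
\item[(c)] Its digits are $\pm1$, and its gaps are alternately equal to $1$ and to numbers $n$, not necessarily the same each time, with $2\le n\le\infty$ and $c\,r^n\le\eta$.
\end{enumerate}
\end{Thm}

The proof is given in \S\ref{ss:proofs}. Until then, all chains have digits $\pm1$.

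\subsection{Heights in terms of gaps}
Define
\[
A(t)=N_1(t)=\frac{t+1}{\kappa t+1}=1+\frac{\varepsilon t}{\kappa t+1},\qquad
E(t)=A(1/t)=1+\frac{\varepsilon}{t+\kappa}\,.
\]
Both maps send $I=[1,1+\varepsilon]$ into itself, with Lipschitz constant at most $\varepsilon/\lambda^2$. The map $A$ is increasing. The map $E$ is decreasing and convex, with fixed points $z$ and $-1/z$, and $E'(z)=-r$. On $I$ we have $E\le 2/\lambda\le A$.

Put $X_n=x_n^{\,d_n}$ and $Y_n=y_n^{\,d_{n-1}}$. Since $N_{\pm1}$ take their values in $(\kappa,1/\kappa)$, each of $X_n,Y_n$ has the form $A(t)$ with $0<t<1/\kappa$. As $\kappa>1/2$, they lie in the interior of $I$. Let $\Phi_n=A$ if $n$ is a repeat, and $\Phi_n=E$ otherwise. From \eqref{e:order},
\[
X_{n-1}=\Phi_n(X_n),\qquad Y_{n+1}=\Phi_n(Y_n).
\]
Because $A$ and $E$ are contractions, these equations can be solved for any sequence of digits $\pm1$; every such sequence thus belongs to a chain. Furthermore,
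\begin{equation}\label{e:heights}
F_n=X_n+Y_n\ \text{ at a repeat},\qquad F_n<2+\varepsilon\ \text{ at any other index}.
\end{equation}

At a repeat $n$, we call $X_n$ and $Y_n$ its {\em tails} to the right and to the left. If the gap on one side of a repeat is $k<\infty$, then the tail on that side is $E^kA(u)$, where $u\in I$ is the tail, in the same direction, of the repeat at the far end of the gap. If the gap is infinite, the tail is $z$. In either case the tail equals $z+(-1)^k\Delta_k(u)$, where
\[
\Delta_k(u)=|E^kA(u)-z|>0\quad(0\le k<\infty),
\]
and terms involving $\Delta_\infty$ are read as zero. Note that
\[
\mu_\infty=z+EA(z)=2z-\Delta_1(z).
\]

\begin{Lem}\label{l:delta}
Let $0\le k<\infty$ and $u,u'\in I$.
\begin{enumerate}
\item If $u'\le u$, then $1\le \Delta_k(u)/\Delta_k(u')\le (zu-1)/(zu'-1)$.
\item $\Delta_{k+1}(u)\le 0.49\,\Delta_k(u')$.
\item The ratio $\Delta_k(u)/r^k$ is bounded above and below by positive constants.
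\end{enumerate}
\end{Lem}
\begin{proof}
We have $E^kA(u)-z=E^{k+1}(1/u)-E^{k+1}(z)$. Let $(p,p')$ be the bottom row of a positive matrix representing $E^{k+1}$. Then $\Delta_k(u)$ is a constant multiple of $(zu-1)/(p+p'u)$, which gives (1).

The upper bound in (1) is at most $(z(1+\varepsilon)-1)/(z-1)=z+2$. Also $\Delta_{k+1}(u)\le(\varepsilon/\lambda^2)\Delta_k(u)$. Now (2) follows, as \eqref{e:numerics} and \eqref{e:z} give $\varepsilon(z+2)/\lambda^2<0.49$.

Finally, $t\mapsto(t-z)/(t+1/z)$ is bi-Lipschitz on $I$ and conjugates $E$ to multiplication by $-r$. Since $A(u)\ge2/\lambda>z$, we obtain (3).
\end{proof}

\subsection{Every repeat borders a gap of length one}
Let $\eta_1=\Delta_1(z)/100$, so that $\mu_\infty+\eta_1<2z$.

\begin{Lem}\label{l:gapOne}
If $M\le\mu_\infty+\eta_1$, then no gap is $0$, and at each repeat at least one of the two adjacent gaps is $1$.
\end{Lem}
\begin{proof}
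A tail across a gap $0$ is at least $A(1)=E(1)$, and every tail is at least $E(1+\varepsilon)$. By convexity and \eqref{e:z}, a gap $0$ would give a height of at least
\[
E(1)+E(1+\varepsilon)\ge 2E(1+\varepsilon/2)>2E(z)=2z.
\]
If both gaps at a repeat are at least $2$, then Lemma~\ref{l:delta}~(2) shows that its height is at least $2z-0.98\,\Delta_1(z)=\mu_\infty+2\eta_1$.
\end{proof}

\subsection{The two neighbors of a gap of length one agree}
Consider three consecutive gaps $n,1,m$, read in either direction, and let $F$ be the height of the repeat between $n$ and $1$. Let $u$ and $u'$ be the outward tails at the far ends of the gaps $n$ and $m$, when these gaps are finite. Then
\[
F=z+(-1)^n\Delta_n(u)+EA(t),\qquad\text{where}\quad t=z+(-1)^m\Delta_m(u').
\]
Lemma~\ref{l:identity}, below, turns this into
\begin{equation}\label{e:key}
F-\mu_\infty=(-1)^n\Delta_n(u)-(-1)^m\,h\,\Delta_{m+2}(u'),\qquad 1+0.07\,\varepsilon^2<h<2 .
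\end{equation}

\begin{Prop}\label{p:agree}
There is a constant $c>0$ such that the following holds. Suppose that $M\le\mu_\infty+\eta_1$, and that a gap $1$ has neighboring gaps $m\le n$ with $m$ finite. Then either $m=n$ and this number is odd, or else $M\ge\mu_\infty+c\,r^m$.
\end{Prop}
\begin{proof}
Assume that the first alternative fails. By Lemma~\ref{l:delta}~(3), it is enough to find a height that exceeds $\mu_\infty$ by a fixed positive multiple of a value of $\Delta_m$ or of $\Delta_{m+2}$.

\medskip\noindent
{\bf Case 1.} Suppose that $m$ is even. Apply \eqref{e:key} with the roles of $m$ and $n$ exchanged. The first term is a value of $\Delta_m$, taken with positive sign. By Lemma~\ref{l:delta}~(2), the second is in absolute value at most $2\,(0.49)^2<1/2$ times the first.

\medskip\noindent
{\bf Case 2.} Suppose that $m$ is odd, $n>m$ and $n\neq m+2$. The second term of \eqref{e:key} is now $+h\Delta_{m+2}(u')$. The first is positive if $n=m+1$, and has absolute value at most $0.49\,\Delta_{m+2}(u')$ if $n\ge m+3$. Thus $F-\mu_\infty\ge\frac12\Delta_{m+2}(u')$.

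\medskip\noindent
{\bf Case 3.} Suppose that $m$ is odd and $n=m+2$. Then $F-\mu_\infty=h\Delta_n(u')-\Delta_n(u)$. We show that
\begin{equation}\label{e:tie}
\Delta_n(u)\le(1+0.06\,\varepsilon^2)\,\Delta_n(u'),
\end{equation}
which gives $F-\mu_\infty\ge0.01\,\varepsilon^2\Delta_{m+2}(u')$.

By Lemma~\ref{l:delta}~(1) we may assume $u'<u$. Since $n\ge3$, Lemma~\ref{l:gapOne} shows that the gap beyond $n$ is $1$. Hence $u=EA(u_1)=z-\Delta_1(u_1)$ for a tail $u_1$. The gap beyond $m$ must also be $1$, since otherwise $u'\ge z-0.49\,\Delta_1(u_1)>u$. Hence $u'=EA(u_1')$ for a tail $u_1'$.

No gap is $0$, so both $u_1$ and $u_1'$ lie in $E(I)$. It follows that $u-u'\le(\varepsilon/\lambda^2)^3\varepsilon$. Using $zu'-1\ge z-1>\varepsilon/2$, we find
\[
\frac{\Delta_n(u)}{\Delta_n(u')}-1\le\frac{z(u-u')}{zu'-1}\le\frac{2z\varepsilon}{\lambda^6}\,\varepsilon^2\le\frac{2.5\cdot0.39}{17}\,\varepsilon^2<0.06\,\varepsilon^2 .
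\]
This is \eqref{e:tie}.
\end{proof}

\subsection{There are no other values}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Take $c$ from Proposition~\ref{p:agree}, and choose a positive $\eta_0<\min\{\eta_1,cr\}$. By Proposition~\ref{p:large} and Lemma~\ref{l:alternating}, a chain with $M\le\mu_\infty+\eta$ that is not of type (a) has digits $\pm1$ and has a repeat.

Suppose that some gap $1$ has smaller neighbor $m$ satisfying $c\,r^m>\eta$. By Proposition~\ref{p:agree}, both of its neighbors equal $m$, and $m$ is odd. If $m=1$, the same argument applies to each of these neighbors. If $m\ge3$, then by Lemma~\ref{l:gapOne} the next gap on each side is $1$, and the argument applies to those gaps. By induction, the chain is of type (b).

Otherwise, every neighbor $n$ of every gap $1$ satisfies $c\,r^n\le\eta$, and in particular $n\ge2$. Since each repeat borders a gap $1$, the chain is of type (c).
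\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider the chain of type (b) with $n=2j-1$. By Proposition~\ref{p:closedForm}, below, each of its repeats has height $\mu_j$. Equation \eqref{e:key} and Lemma~\ref{l:delta}~(2) give
\[
\tfrac12\Delta_{2j-1}(u)<\mu_\infty-\mu_j<\Delta_{2j-1}(u)
\]
for some $u\in I$. The same lemma now shows that $\mu_j$ increases strictly to $\mu_\infty$. Since $4(\lambda-\beta)=4\kappa\varepsilon>\beta\varepsilon$, we have
\[
\mu_1^2=4+4\varepsilon\lambda/\beta>(2+\varepsilon)^2 .
\]
By \eqref{e:heights} the chain therefore has value $\mu_j$, and by Lemma~\ref{l:alternating} we have $\nu_{d_*}<\mu_1$.

Now take $\eta=0$ in Theorem~\ref{t:structure}. The only gap sequence of type (c) is then $\infty,1,\infty$, and its value is $z+EA(z)=\mu_\infty$. We have thus listed all chains with $M\le\mu_\infty$, and two of them with the same value differ only by shift and negation. This proves (1) for $\mathscr M_q$, and also (2).

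Chains of types (a) and (b) are periodic, so their values are also Lagrange values. Suppose conversely that $L(\xi)<\mu_\infty$. All limit chains of $\xi$ lie in the finite, shift-invariant set $\mathscr F$ of chains of value at most $L(\xi)$. Choose $k$ such that the members of $\mathscr F$ are distinguished by their digits $d_1,\dots,d_k$. Sufficiently far out, each block of $k+1$ digits of $\xi$ occurs in a member of $\mathscr F$. The digits of $\xi$ hence eventually coincide with those of a single member. Thus $\xi$ is equivalent to the forward endpoint of a chain of type (a) or (b), and its class is determined by $L(\xi)$.

Finally, suppose that the digits of $\xi$ have gaps $1,n_1,1,n_2,\dots$ with $n_i\to\infty$. Then $L(\xi)=\mu_\infty$ by \eqref{e:heights} and \eqref{e:key}. There are uncountably many such $\xi$, and each equivalence class is countable. This completes (1) and (3).
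\end{proof}

\begin{Eg}
Let $q=7$. The spectra begin with
\[
\nu_1\approx2.00978,\qquad \nu_3\approx2.11634,\qquad \mu_1\approx2.20654,\qquad \mu_2\approx2.20719,
\]
and $\mu_\infty-\mu_2$ is about $2\cdot10^{-6}$. The value $\nu_3$ has no counterpart in the discrete part when $q=3$ or $q=5$.
\end{Eg}

\section{The matrix identities}\label{s:identities}

It remains to justify the two calculations quoted above. Both concern the map $P=E^2$, which has matrix
\[
\begin{pmatrix}1&1\\1&\kappa\end{pmatrix}^2=\begin{pmatrix}2&\lambda\\\lambda&\beta\end{pmatrix},
\]
of determinant $\varepsilon^2$. Since $A(t)=E(1/t)$, we have $E^{2j-1}A(t)=P^j(1/t)$ for all $j\ge1$.

\begin{Lem}\label{l:identity}
For $t\in I$,
\[
EA(t)-EA(z)=-h\,\big(E^2(t)-z\big),\qquad\text{where}\quad h=\frac{\lambda t+\beta}{\beta t+\lambda}\cdot\frac{\lambda z+\beta}{\beta z+\lambda}\,.
\]
Furthermore, $1+0.07\,\varepsilon^2<h<2$.
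\end{Lem}
\begin{proof}
The identity follows on comparing
\[
P(t)-P(z)=\frac{\varepsilon^2(t-z)}{(\lambda t+\beta)(\lambda z+\beta)}
\quad\text{with}\quad
P(1/t)-P(1/z)=\frac{\varepsilon^2(z-t)}{(\beta t+\lambda)(\beta z+\lambda)}.
\]
As $\lambda-\beta=\kappa\varepsilon>0$, each factor of $h$ lies in $[1,\lambda/\beta)$. Since $\lambda^2\le2\beta\le2\beta^2$, this gives $h<2$. By \eqref{e:z} we have $\beta z+\lambda<\lambda z+\lambda<4$. The second factor of $h$ is therefore
\[
1+\frac{\kappa\varepsilon(z-1)}{\beta z+\lambda}>1+\frac{\kappa\varepsilon^2}{8}>1+0.07\,\varepsilon^2.\qedhere
\]
\end{proof}

\begin{Rmk}
When $q=3$ we have $\kappa=0$ and $h=1$. The identity then says that $E^2(t)+EA(t)=3$ for all $t$, which is the classical continued fraction identity underlying Markov's theory, see \cite{CF}. In that setting, the comparison in Case~3 of Proposition~\ref{p:agree} is decided only by later digits, and this is how the other branches of Markov's tree arise.
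\end{Rmk}

\begin{Prop}\label{p:closedForm}
In a chain with gaps $\dots,1,2j-1,1,2j-1,\dots$, every repeat has height $\mu_j$.
\end{Prop}
\begin{proof}
By periodicity and symmetry, the two tails $X,Y$ of any repeat satisfy $X=P(1/Y)$ and $Y=P^j(1/X)$. Induction on $j$, using the recursion that defines $\tau_j$, shows that the matrix of $P^j$ is proportional to
\[
\begin{pmatrix}\tau_j+2\varepsilon&2\\2&\tau_j\end{pmatrix}.
\]
The two equations thus become
\[
\tau_1(XY-1)+2(X-Y)=2\varepsilon,\qquad \tau_j(XY-1)-2(X-Y)=2\varepsilon .
\]
Hence $XY-1=4\varepsilon/(\tau_1+\tau_j)$ and $X-Y=\varepsilon(\tau_j-\tau_1)/(\tau_1+\tau_j)$. It follows that $(X+Y)^2=4XY+(X-Y)^2=\mu_j^2$.
\end{proof}

\section{The dimension just after the accumulation point}\label{s:dim}

We now prove Theorem~\ref{t:dim}. Let $\ell=\log(1/\eta)$ be large, and put $s_0=W(\ell/\chi)/\ell$. Then
\[
e^{-\ell s_0}=\chi s_0,\qquad s_0\sim(\log\ell)/\ell .
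\]
Since $\mathscr L_q\subset\mathscr M_q$, we need an upper bound $2s_0+O(s_0/\ell)$ for the Markov spectrum and a lower bound of the same form for the Lagrange spectrum.

\subsection{Cantor sets of tails}
Let $g_n=E^nAEA$; this map places the two gaps $n,1$ in front of a tail. As in Lemma~\ref{l:delta}~(3), there is $C\ge1$ such that on $I$
\begin{equation}\label{e:gn}
r^n/C\le|g_n'|\le Cr^n,\qquad |g_n-z|\le Cr^n .
\end{equation}
The intervals $g_n(I)$ are pairwise disjoint, by Lemma~\ref{l:delta}~(2). Let $K_N$ be the attractor of the maps $g_n$ with $N\le n\le2N$. Let $K_N^*\supset K_N$ be the set of all tails with gaps $n_1,1,n_2,1,\dots$, where $N\le n_i\le\infty$ and the sequence stops at an infinite gap.

\begin{Lem}\label{l:cantorDim}
If $N=\ell/\chi+O(1)$, then the Hausdorff dimension of $K_N$ and the upper box dimension of $K_N^*$ are both $s_0+O(s_0/\ell)$.
\end{Lem}
\begin{proof}
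Let
\[
\Sigma_-(s)=\sum_{n=N}^{2N}(r^n/C)^s,\qquad \Sigma_+(s)=\sum_{n\ge N}(Cr^n)^s .
\]
If $\Sigma_-(s)\ge1$, then $\dim_HK_N\ge s$, by the standard bound for attractors of bi-Lipschitz contractions with disjoint images \cite[Chapter~9]{Fal}.

Suppose that $\Sigma_+(s)<1$. Give a finite word $n_1\cdots n_k$ the weight $\prod_iCr^{n_i}$. The $s$th powers of all the weights have a finite sum, so as $\delta\to0$ the number of words of weight at least $\delta$ is at most a constant times $\delta^{-s}$. Given a point of $K_N^*$, take its longest prefix $n_1\cdots n_k$ of weight at least $\delta$. By \eqref{e:gn}, the point is within $\delta$ of $g_{n_1}\cdots g_{n_k}(z)$. Thus $K_N^*$ has upper box dimension at most $s$.

Now let $s=s_0(1+b/\ell)$ with $b$ fixed. Then
\[
r^{Ns}=\chi s_0\,e^{-bs_0+O(s_0)},\qquad 1-r^s=\chi s_0\,e^{O(s_0)} .
\]
Because $1/\ell=o(s_0)$, the implied constants are independent of $b$ once $\ell$ is large. Summing the geometric series, both $\Sigma_\pm(s)$ equal $e^{-bs_0+O(s_0)}$. A sufficiently large positive $b$ gives $\Sigma_+(s)<1$, and a sufficiently large negative $b$ gives $\Sigma_-(s)>1$.
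\end{proof}

A regular Cantor set of class $C^2$ is called {\em essentially affine} if, after some $C^2$ change of coordinate, the expanding map that defines it has vanishing second derivative at every point of the set. We use Moreira's dimension formula \cite{Mo2}, see also \cite{Mo1}: {\em if $K,K'$ are regular Cantor sets of class $C^2$ and $K$ is not essentially affine, then}
\begin{equation}\label{e:moreira}
\dim_H(K+K')=\min\{1,\ \dim_HK+\dim_HK'\}.
\end{equation}

\begin{Lem}\label{l:nonAffine}
The set $K_N$ is not essentially affine.
\end{Lem}
\begin{proof}
Suppose that $H$ is a change of coordinate as in the definition. For any composition $g$ of the maps defining $K_N$, and any $x\in K_N$, the chain rule gives
\[
\frac{H''}{H'}(x)=\frac{H''}{H'}(g(x))\,g'(x)+\frac{g''}{g'}(x),\qquad\text{where}\quad \frac{g''}{g'}(x)=\frac{-2}{x-g^{-1}(\infty)} .
\]
Take $g=g_n^k$ and let $k\to\infty$. We obtain $(H''/H')(x)=-2/(x-p_n)$, where $p_n$ is the repelling fixed point of $g_n$. Hence $g_N$ and $g_{N+1}=Eg_N$ have a common fixed point. This point is fixed by $E$, and so also by $AEA$.

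The fixed points of $E$ are $z$ and $-1/z$. However, $AEA(z)>z$. Also $A(-1/z)=(z-1)/(z-\kappa)>0$, so that $AEA(-1/z)>0$. We have a contradiction.
\end{proof}

\subsection{The two bounds}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
For the upper bound, let $N=\lceil\log(c/\eta)/\chi\rceil$. By Theorem~\ref{t:structure}, a chain with $\mu_\infty<M\le\mu_\infty+\eta$ is of type (c), and its gaps other than $1$ are at least $N$. By \eqref{e:heights}, $M$ lies in the closure of $K_N^*+EA(K_N^*)$. The upper box dimension of this closure is at most twice that of $K_N^*$. Only countably many values are at most $\mu_\infty$, so Lemma~\ref{l:cantorDim} gives the required bound.

For the lower bound, let $m$ be the least positive even integer with $2\max_I\Delta_m\le\eta$. Then $m=\ell/\chi+O(1)$. Now put $N=m+10$, and consider the chains with gaps
\[
\dots,n_{-2},1,n_{-1},1,\ m,\ 1,\ m+1,\ 1,n_1,1,n_2,\dots,\qquad N\le n_i\le2N .
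\]
Let $F_*$ be the height of the repeat at the right end of the gap $m$. As the $n_i$ vary, $F_*$ takes all values in
\[
S=g_m(K_N)+EA\,g_{m+1}(K_N).
\]
By \eqref{e:key},
\[
F_*=\mu_\infty+\Delta_m(u)+h\Delta_{m+3}(u')\le\mu_\infty+\eta .
\]

We check that all other heights are smaller. The repeat at the left end of the gap $m$ has height at most $\mu_\infty+\Delta_m(\tilde u)+\frac12\Delta_{m+3}(u')$, by \eqref{e:key} and Lemma~\ref{l:delta}~(2). Here both $u$ and $\tilde u$ are within $O(r^m)$ of $EA(z)$. Lemma~\ref{l:delta}~(1) thus gives $\Delta_m(\tilde u)-\Delta_m(u)=O(r^{2m})$. By Lemma~\ref{l:delta}~(3), this height is less than $F_*$ when $m$ is large.

At every other repeat, \eqref{e:key} applies with the adjacent long gap at least $m+1$ and the other long gap at least $m$. The height there is at most
\begin{equation}\label{e:others}
\mu_\infty+\big(0.49+2\,(0.49)^2\big)\Delta_m(u)<F_* .
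\end{equation}
Indices that are not repeats are covered by \eqref{e:heights}.

Next, form a one-sided gap sequence by concatenating the central blocks
\[
n_{-k},1,\dots,n_{-1},1,m,1,m+1,1,n_1,1,\dots,n_k,1\qquad(k=1,2,\dots).
\]
The heights at the two ends of the $k$th gap $m$ converge to the corresponding heights of the original chain. The bound \eqref{e:others} holds at all other repeats. The resulting real number therefore has Lagrange value $F_*$. This shows that $S\subset\mathscr L_q\cap(0,\mu_\infty+\eta]$.

The two summands of $S$ are M\"obius images of $K_N$. They are thus regular Cantor sets of the same dimension as $K_N$, and by Lemma~\ref{l:nonAffine} they are not essentially affine. From \eqref{e:moreira} and Lemma~\ref{l:cantorDim}, we conclude that $\dim_HS=2s_0+O(s_0/\ell)$.
\end{proof}

\section{Further questions}
We have not treated the analog of Theorem~\ref{t:dim} for even $q$. It would also be interesting to extend Theorem~\ref{t:main} to the triangle groups of signature $(m,n,\infty)$ with $3\le m<n$. Geodesics there cross ideal polygons of two different shapes, and the argument of Section~\ref{s:large} does not apply as it stands.

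\end{document}
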